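\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\titleformat{\section}[block]{\centering\Large\bfseries}{\thesection}{1em}{}

\title{A Short Proof of the Non-Euclidean Inscription Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Naseri Sadr proved that smooth Jordan curves in the hyperbolic plane inscribe cyclic quadrilaterals of every type, and that smooth Jordan curves in the sphere with no antipodal pair of points inscribe rectangles of every type. We give one short proof of both theorems. It rests on the fact that the diagonals of a cyclic quadrilateral cross in $\R^3$, which we read as an equality of moment maps.
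\end{abstract}

\section{Introduction}

Greene and Lobb showed that a smooth Jordan curve in the Euclidean plane contains the vertices of a similar copy of any rectangle \cite{GL1}, and then of any cyclic quadrilateral \cite{GL2}. Naseri Sadr \cite{NS} carried these results over to the hyperbolic plane $\Hy$ and the round sphere $S^2$, where similarity is replaced by the following notion. Throughout, $S$ is one of these two oriented surfaces.

\begin{defi}
Let $0<\theta<\varphi_1\le\pi$ and $\varphi_1<\varphi_2+\theta<2\pi$, and put
\[
(\zeta_1,\zeta_2,\zeta_3,\zeta_4)=(1,\,e^{i\theta},\,e^{i\varphi_1},\,e^{i(\varphi_2+\theta)}).
\]
A curve $\gamma\subset S$ inscribes a cyclic quadrilateral of type $(\theta,\varphi_1,\varphi_2)$ if it contains the four points $\exp_x(\zeta_kv)$ for some $x\in S$ and some non-zero $v\in T_xS$. A rectangle of type $\theta$ is the case $\varphi_1=\varphi_2=\pi$.
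\end{defi}

\begin{thm}[{\cite[Theorem 1.4]{NS}}]\label{thm:hyp}
Every smooth Jordan curve in $\Hy$ inscribes a cyclic quadrilateral of every type.
\end{thm}

\begin{thm}[{\cite[Theorem 1.5]{NS}}]\label{thm:sph}
Every smooth Jordan curve in $S^2$ that is disjoint from its antipodal image inscribes a rectangle of every type $\theta\in(0,\pi)$.
\end{thm}

The two theorems have separate proofs in \cite{NS}. For the first, the main step is an identity between symplectic forms, obtained by differentiating the exponential map with Jacobi fields and checking a matrix equation by computer algebra. The second uses a Hamiltonian flow, an equivariant smoothing, Perutz's symplectic forms on symmetric products \cite{Per}, and the theorem of Shevchishin and Nemirovski on Lagrangian Klein bottles \cite{She,Nem}.

We need none of these tools. The identity follows in a few lines, on both surfaces at once, from the linearity of the moment map of $S\subset\R^3$ (Lemma \ref{lem:form}). The same observation lifts the spherical problem to $\R^4$ (Lemma \ref{lem:cover}), so one obstruction proves both theorems.

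The overall strategy, which is to smooth two Lagrangian tori along a circle and compute Maslov indices, is due to Greene and Lobb \cite{GL2}, and \cite{NS} follows it in the hyperbolic case. The weights given by the crossing of the diagonals also come from \cite{GL2}. The maps $F,F'$ below are adapted from \cite{NS}, and our check of clean intersection is the linear case of an argument in \cite{GL3}. The moment maps of $S$ and of the quaternions are classical.

Apart from the basic properties of the Maslov index \cite{MS}, we quote only the following two results. Both already enter the proof of Theorem \ref{thm:hyp} in \cite{NS}.

\begin{itemize}
\item[(A)] (Polterovich \cite{Pol}, Viterbo \cite{Vit}.) Every embedded Lagrangian torus in the standard symplectic $\R^4$ contains a loop of Maslov index $2$.
\item[(B)] (Po\'zniak \cite[Proposition 3.4.1]{Poz}.) Let $L,L'$ be Lagrangian tori in a symplectic $4$-manifold such that $L\cap L'$ is a circle $C$ and $TL\cap TL'=TC$ along $C$. Then $C$ has a neighborhood $N\cong S^1\times(-\epsilon,\epsilon)^3$ with coordinates $(s,t,\xi,\eta)$ in which the symplectic form is $ds\wedge dt+d\xi\wedge d\eta$, and
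\[
L\cap N=\{t=\eta=0\},\qquad L'\cap N=\{t=\xi=0\}.
\]
\end{itemize}

Section 2 sets up the argument for both surfaces and proves Theorem \ref{thm:hyp}. Section 3 proves Theorem \ref{thm:sph}. Section 4 notes that the same proof finds cyclic quadrilaterals on the sphere, under a bound on the diameter.

\section{Quadrilaterals in the Hyperbolic Plane}

\subsection{A symplectic form from the diagonals}

Let $(\kappa,\cs,\sn)$ stand for $(-1,\cosh,\sinh)$ if $S=\Hy$, and for $(1,\cos,\sin)$ if $S=S^2$. Give $\R^3$ the bilinear form $\langle\cdot,\cdot\rangle$ with matrix $\operatorname{diag}(1,\kappa,\kappa)$, and realize $S$ as a component of $\{\langle p,p\rangle=1\}$. The area form is $\omega_p(u,w)=\det(p,u,w)$. The group $G$ of orientation-preserving isometries acts linearly, and its infinitesimal generators are the fields $X_e(p)=e\times p$ for $e\in\R^3$, where $\langle a\times b,c\rangle=\det(a,b,c)$. For $w\in T_pS$ we have $\det(p,e\times p,w)=\langle p\times(e\times p),w\rangle=\langle e,w\rangle$. That is,
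\begin{equation}\label{eq:moment}
\iota_{X_e}\omega=d\langle e,p\rangle .
\end{equation}

Let $M=T\Hy$ in the hyperbolic case and $M=\{(x,v)\in TS^2:|v|<\pi/2\}$ in the spherical case, and let $Z\subset M$ be the zero section. The group $G$ acts freely on $M\setminus Z$, and we also write $X_e$ for its generators on $M$. Fix a type. The four vertices are the $G$-equivariant maps
\begin{equation}\label{eq:vertices}
p_k\colon M\to S,\qquad p_k(x,v)=\exp_x(\zeta_kv)=\cs(r)\,x+\frac{\sn(r)}{r}\,\zeta_kv,\qquad r=|v|.
\end{equation}
The points $\zeta_1,\dots,\zeta_4$ lie in cyclic order on the unit circle, so the chords $\zeta_1\zeta_3$ and $\zeta_2\zeta_4$ cross. Hence there are constants $a_k>0$ with
\[
a_1+a_3=a_2+a_4=1,\qquad a_1\zeta_1+a_3\zeta_3=a_2\zeta_2+a_4\zeta_4 .
\]
Formula \eqref{eq:vertices} is affine in $\zeta_k$, so the same relation holds between the maps $p_k\colon M\to\R^3$:
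\begin{equation}\label{eq:cross}
m:=a_1p_1+a_3p_3=a_2p_2+a_4p_4 .
\end{equation}

\begin{lem}\label{lem:form}
The $2$-forms $a_1p_1^*\omega+a_3p_3^*\omega$ and $a_2p_2^*\omega+a_4p_4^*\omega$ on $M$ are equal. Their common value $\Omega$ satisfies $\iota_{X_e}\Omega=d\langle e,m\rangle$.
\end{lem}

\begin{proof}
By \eqref{eq:moment}, \eqref{eq:cross} and equivariance, contracting either form with $X_e$ gives $d\langle e,m\rangle$. So at each point of $M\setminus Z$, the kernel of their difference contains the $3$-dimensional tangent space to the $G$-orbit. A skew form on a $4$-dimensional space with such a kernel is zero. The equality extends over $Z$ by continuity.
\end{proof}

\begin{lem}\label{lem:emb}
The maps $F=(p_1,p_3)$ and $F'=(p_2,p_4)$ are open embeddings $M\to S\times S$ taking $Z$ onto the diagonal. If $S=\Hy$, they are onto. If $S=S^2$, their images consist of the pairs whose distance $d$ satisfies $\sin\frac d2<\sin\frac{\varphi_1}2$ and $\sin\frac d2<\sin\frac{\varphi_2}2$, respectively.
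\end{lem}

\begin{proof}
We treat $F$; the proof for $F'$ is the same. The distance $d$ from $p_1$ to $p_3$ is the base of an isosceles triangle with legs $r$, so $\sn\frac d2=\sn(r)\sin\frac{\varphi_1}2$. Thus $r\mapsto d$ is a diffeomorphism from the positive radii occurring in $M$ onto the positive distances in the statement. Now $F$ is equivariant, and $G$ acts simply transitively both on vectors of length $r$ and on pairs at distance $d$. So $F$ maps $M\setminus Z$ diffeomorphically onto the asserted image minus the diagonal. Finally, $F(x,0)=(x,x)$, and on $T_{(x,0)}M=T_xS\oplus T_xS$ we have
\begin{equation}\label{eq:lin}
dp_k(u,w)=u+\zeta_kw .
\end{equation}
Since $\zeta_1\ne\zeta_3$, the derivative of $F$ is invertible along $Z$ too.
\end{proof}

Consequently $\Omega$ is symplectic, and $F$ and $F'$ are symplectic embeddings of $(M,\Omega)$ into $(S\times S,a_1\omega\oplus a_3\omega)$ and $(S\times S,a_2\omega\oplus a_4\omega)$.

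\subsection{Smoothing and the Maslov index}

The manifolds $M$ and $S\times S$ are simply connected, and their first Chern classes are even on spheres: this is clear for $S\times S$, and $M$ is an open subset of it. A loop of Lagrangian tangent planes in either manifold therefore has a Maslov index in $\mathbb Z/4$, computed by trivializing the tangent bundle over any spanning disc. This index is homotopy invariant, additive, and preserved by $F$ and $F'$.

The next proposition is the smoothing argument of \cite{GL2}, carried out modulo $4$ and away from $Z$.

\begin{prop}\label{prop:torus}
Let $\gamma\subset S$ be a smooth Jordan curve with $\gamma\times\gamma\subset F(M)\cap F'(M)$. If $\gamma$ inscribes no cyclic quadrilateral of the given type, then $M\setminus Z$ contains an embedded Lagrangian torus $T$ on which every loop has Maslov index $0$ modulo $4$.
\end{prop}

\begin{proof}
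Consider the Lagrangian tori $L=F^{-1}(\gamma\times\gamma)$ and $L'=F'^{-1}(\gamma\times\gamma)$. Each meets $Z$ in the circle $C=\{(x,0):x\in\gamma\}$. A common point outside $Z$ would be an inscribed quadrilateral, so $L\cap L'=C$. If $(u,w)$ is tangent to both tori at $(x,0)$, then by \eqref{eq:lin} the four points $u+\zeta_kw$ lie on the line $T_x\gamma$. A line contains at most two points of a circle, so $w=0$ and $(u,w)\in TC$.

We may thus choose $N$ as in (B). The surface $Z$ is symplectic, since $\Omega|_Z=\omega$, and $\partial_s$ is tangent to it along $C$. So $dt=\iota_{\partial_s}\Omega$ restricts to a non-zero form on $TZ$ along $C$. After shrinking $\epsilon$, we therefore have $Z\cap\{t=0\}=C$.

In the $(\xi,\eta)$-square, let $\Gamma$ be the union of the two positive half-axes, with the corner rounded off inside the first quadrant. Form $T$ from $L\cup L'$ by replacing $(L\cup L')\cap N$ with the two necks
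\[
\{t=0,\ (\xi,\eta)\in\Gamma\}\qquad\text{and}\qquad\{t=0,\ (\xi,\eta)\in-\Gamma\}.
\]
Then $T$ is embedded, Lagrangian, and disjoint from $Z$. It consists of the annuli $L\setminus N$ and $L'\setminus N$ joined end to end by the necks. The two boundary circles of each of these four pieces are parallel when oriented by $s$, so $T$ is a torus.

The loops $\gamma\times\{\mathrm{pt}\}$ and $\{\mathrm{pt}\}\times\gamma$ bound embedded discs in the factors of $S\times S$, so each has index $2$ modulo $4$. Each also crosses the diagonal of $\gamma\times\gamma$ once. By additivity, the index of any loop in $L$ or $L'$ is twice its mod $2$ intersection number with $C$. In particular, a circle $\delta\subset L\setminus N$ parallel to $C$ has index $0$.

Choose loops $\ell\subset L$ and $\ell'\subset L'$ that meet $N$ exactly in the $\xi$-axis and the $\eta$-axis of the slice $s=t=0$. Both have index $2$. Replacing the two axes by $\Gamma\cup-\Gamma$ joins them into a loop $\lambda\subset T$, and $\delta,\lambda$ generate $H_1(T)$. As $\lambda$ runs along $\Gamma$, the tangent plane of $T$ turns from $TL$ to $TL'$ through the path $\sigma=\R\partial_s\oplus T\Gamma$. As $\lambda$ returns along $-\Gamma$, the plane retraces the same path backwards. Shrinking $\pm\Gamma$ radially to the origin, we see that the loop of tangent planes along $\lambda$ is homotopic to $\ell\cdot\sigma\cdot\ell'\cdot\sigma^{-1}$, where $\ell$ and $\ell'$ carry the tangent planes of $L$ and $L'$. So $\lambda$ has index $2+2\equiv0$.
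\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
In the upper half-plane model, $(x,y)\mapsto(x,-a/y)$ embeds $(\Hy,a\omega)$ symplectically in $\R^2$ for every $a>0$. Composing with $F$, we embed $(M,\Omega)$ symplectically in $\R^4$. Since $F$ and $F'$ are onto, a curve that misses some type would yield a torus $T\subset\R^4$ as in Proposition \ref{prop:torus}. This contradicts (A).
\end{proof}

\section{Rectangles in the Round Sphere}

\subsection{A quaternionic double cover}

Now let $S=S^2$ and $\varphi_1=\varphi_2=\pi$. Then every $a_k$ is $\frac12$, and $m(x,v)=\cos(r)\,x$. Identify $\R^4$ with the quaternions and $\R^3$ with the imaginary quaternions. Give $\R^4$ the constant symplectic form $\omega_0(a,b)=4\langle a,b\qi\rangle$, which is linearly isomorphic to the standard one. On the punctured ball $B=\{0<|q|<1\}$, define
\[
\Phi\colon B\to M\setminus Z,\qquad \Phi\big(\sqrt{\cos r}\;u\big)=(u\qi\bar u,\ r\,u\qj\bar u),\qquad |u|=1,\quad 0<r<\tfrac\pi2 .
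\]
This is a double covering, because $u\mapsto(u\qi\bar u,u\qj\bar u)$ is the usual double covering of the unit tangent bundle of $S^2$. It is equivariant for left multiplication by unit quaternions, and $m(\Phi(q))=q\qi\bar q$.

\begin{lem}\label{lem:cover}
We have $\Phi^*\Omega=\omega_0$.
\end{lem}

\begin{proof}
For imaginary $e$, equivariance shows that $\Phi$ carries the field $Y_e(q)=\frac12eq$ to $X_e$. By Lemma \ref{lem:form}, for every $b\in T_qB$,
\[
(\Phi^*\Omega)(Y_e,b)=d\langle e,q\qi\bar q\rangle(b)=2\langle e,b\qi\bar q\rangle=2\langle eq,b\qi\rangle=\omega_0(Y_e,b).
\]
The fields $Y_e$ span a $3$-dimensional space at each point of $B$, so $\Phi^*\Omega-\omega_0$ vanishes as before.
\end{proof}

\subsection{A Lagrangian torus in $\R^4$}

\begin{proof}[Proof of Theorem \ref{thm:sph}]
By Lemma \ref{lem:emb}, both $F(M)$ and $F'(M)$ are the set of non-antipodal pairs, which contains $\gamma\times\gamma$. Suppose $\gamma$ inscribes no rectangle of type $\theta$, and let $T\subset M\setminus Z$ be given by Proposition \ref{prop:torus}. A component of $\Phi^{-1}(T)$ is a finite cover of $T$, so it is an embedded Lagrangian torus in $(\R^4,\omega_0)$. By (A) it contains a loop of Maslov index $2$, and this loop bounds a disc in the simply connected set $B$. Since $\Phi$ is a local symplectomorphism, the image of the disc has boundary on $T$ and Maslov index $2$. This contradicts Proposition \ref{prop:torus}.
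\end{proof}

\section{Conclusion}

In \cite{NS}, the extension to cyclic quadrilaterals on the sphere is tied to a question about Lagrangian tori in non-monotone $S^2\times S^2$. Under a diameter bound, the double cover avoids that question.

\begin{thm}
A smooth Jordan curve $\gamma\subset S^2$ with $\diam\gamma<\min\{\varphi_1,\varphi_2,2\pi-\varphi_2\}$ inscribes a cyclic quadrilateral of type $(\theta,\varphi_1,\varphi_2)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:emb}, the bound says that $\gamma\times\gamma\subset F(M)\cap F'(M)$. Put $c=|a_1\zeta_1+a_3\zeta_3|<1$. By \eqref{eq:vertices}, the length of $m$ is $\rho(r)=(\cos^2r+c^2\sin^2r)^{1/2}$, and $\rho$ is a diffeomorphism from $(0,\frac\pi2)$ onto $(c,1)$. Lifting a path through the Hopf fibration, choose unit quaternions $h(r)$, smooth in $r$, with $m(\qi,r\qj)=\rho(r)\,h(r)\,\qi\,\overline{h(r)}$. On the simply connected shell $B=\{c<|q|^2<1\}$, set
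\[
\Phi\big(\sqrt{\rho(r)}\;u\,h(r)\big)=(u\qi\bar u,\ r\,u\qj\bar u).
\]
This is again an equivariant double covering of $M\setminus Z$ with $m(\Phi(q))=q\qi\bar q$. The proofs of Lemma \ref{lem:cover} and Theorem \ref{thm:sph} use nothing else about $\Phi$, so they apply unchanged.
\end{proof}

Our argument does not reach curves of diameter $\pi$, which are the subject of \cite[Conjecture 1]{NS}. For such curves $\gamma\times\gamma$ is not contained in $F(M)$, and $L$ is no longer compact.

\begin{thebibliography}{99}

\bibitem{GL1} J.~E. Greene and A.~Lobb. The rectangular peg problem. \emph{Ann. of Math. (2)}, 194:509--517, 2021.

\bibitem{GL2} J.~E. Greene and A.~Lobb. Cyclic quadrilaterals and smooth Jordan curves. \emph{Invent. Math.}, 234:931--935, 2023.

\bibitem{GL3} J.~E. Greene and A.~Lobb. Polynomial inscriptions. arXiv:2412.09546, 2024.

\bibitem{MS} D.~McDuff and D.~Salamon. \emph{Introduction to Symplectic Topology}. Third edition, Oxford University Press, 2017.

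\bibitem{NS} A.~Naseri Sadr. Inscriptions in non-Euclidean geometries. arXiv:2507.07945, 2025.

\bibitem{Nem} S.~Yu. Nemirovski. The homology class of a Lagrangian Klein bottle. \emph{Izv. Ross. Akad. Nauk Ser. Mat.}, 73(4):37--48, 2009.

\bibitem{Per} T.~Perutz. A remark on K\"ahler forms on symmetric products of Riemann surfaces. Preprint, 2008.

\bibitem{Pol} L.~V. Polterovich. The Maslov class of the Lagrange surfaces and Gromov's pseudo-holomorphic curves. \emph{Trans. Amer. Math. Soc.}, 325:241--248, 1991.

\bibitem{Poz} M.~Po\'zniak. Floer homology, Novikov rings and clean intersections. In \emph{Northern California Symplectic Geometry Seminar}, Amer. Math. Soc. Transl. Ser. 2, vol.~196, pages 119--181, 1999.

\bibitem{She} V.~V. Shevchishin. Lagrangian embeddings of the Klein bottle and the combinatorial properties of mapping class groups. \emph{Izv. Ross. Akad. Nauk Ser. Mat.}, 73:153--224, 2009.

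\bibitem{Vit} C.~Viterbo. A new obstruction to embedding Lagrangian tori. \emph{Invent. Math.}, 100:301--320, 1990.

\end{thebibliography}

\end{document}
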